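# Finite-dimensional irreducible representations of the orthogonal twisted q-Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-dimensional irreducible representations of the twisted $q$-Yangian $Y'_q(\mathfrak o_N)$ for all $N\ge3$ and all $q$ that are not roots of unity. For transcendental $q$ this also classifies the finite-dimensional simple modules of the split affine $\imath$quantum group of type $A^{(1)}_{N-1}$. The proof extends the straightening method that Ito and Terwilliger used to bound the shape of a tridiagonal pair.

## 1. Introduction

Molev, Ragoucy and Sorba [MRS] introduced the orthogonal and symplectic twisted $q$-Yangians. The best previous results on classifying their simple modules are the following.

* Gow and Molev [GM] solved the symplectic case and left the orthogonal case open. It is listed as open in [L]; see also [P].
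* The orthogonal case $N=2$ is essentially the $q$-Onsager algebra. Ito and Terwilliger [IT2] classified its simple modules with diagonalizable generators.
* Three simpler relatives are understood: the finite-type algebra $U'_q(\mathfrak{so}_N)$ [IK], the twisted Yangians [M], and the limit $q=1$ [NSS, Wa].

We solve the orthogonal case for every $N\ge3$.

### Notation and result

Modules are complex and finite-dimensional. Fix $q\ne0$, not a root of unity, and a square root $q^{1/2}$. Put
$$\delta=q-q^{-1},\quad [x]=\frac{q^x-q^{-x}}\delta,\quad \{x\}=q^x+q^{-x},\quad \kappa=\mathrm iq^{1/2}.$$
Let $n=\lfloor N/2\rfloor$. We use the index set $I=\{1,\dots,2n\}$ for even $N$ and $I=\{0,\dots,2n\}$ for odd $N$.

The algebra $Y_N=Y'_q(\mathfrak o_N)$ is generated by the coefficients of a matrix series $S(z)$. *Twisting* a module by $f\in1+z\mathbb C[[z]]$ means replacing $S$ by $fS$. The algebra contains elements $B_i$, $i\in\mathbb Z/N$, defined in §2. For $N\ge3$ they satisfy
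$$B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=B_j\quad(j=i\pm1),\qquad B_iB_j=B_jB_i\quad(\text{otherwise}).\tag{1}$$
These relations define the split affine $\imath$quantum group $O_N$, also called the generalized $q$-Onsager algebra [K].

Call a module *classical* if every $B_i$ is diagonalizable with eigenvalues $[x]$, $x\in\frac12\mathbb Z$. In §4 we attach to a simple classical module a *highest weight*. It consists of series $\mu_j,\tilde\mu_j$ for $1\le j\le n$, and also $\mu_0$ when $N$ is odd.

Define
$$y(x)=\frac{q-q^{-1}x}{1-x},\qquad \varphi_c(z)=\frac{q^{1-c}-q^cz}{q-z},\qquad \Phi_\gamma(z)=\varphi_{\gamma_+}(z)\varphi_{\gamma_-}(-z)$$
for $\gamma=(\gamma_+,\gamma_-)\in(\frac12\mathbb Z)^2$, and write $|\gamma|=(|\gamma_+|,|\gamma_-|)$. For polynomials $P_j=\prod_\alpha(1-\alpha z)$, with all $\alpha\ne0$, put $H_j=\prod_\alpha y(\alpha z)$ and
$$\rho_1=\frac{\Phi_\gamma}{H_1},\qquad \rho_j=\frac{\Phi_{|\gamma|}}{H_1\cdots H_j}\quad(2\le j\le n).$$

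**Theorem.** Let $N\ge3$.

**(a)** A simple classical $Y_N$-module is determined by its highest weight. The highest weights that occur are exactly
$$\mu_j=f(z)\rho_j(z),\qquad\tilde\mu_j=f(z)\rho_j(1/z),\qquad\mu_0=f(z).\tag{2}$$
Here $f,P_1,\dots,P_n$ are arbitrary, $\gamma\in\{0,\frac12\}^2$ for odd $N$, and $\gamma\in(\frac12\mathbb Z)^2$ for even $N$.

**(b)** Up to twisting, simple classical modules correspond bijectively to:

* all tuples $(\gamma,P_1,\dots,P_n)$, if $N$ is odd;
* all tuples $(\gamma,Q,P_2,\dots,P_n)$ with $Q$ monic and $Q(\{2\gamma_+\})\,Q(-\{2\gamma_-\})\ne0$, if $N$ is even. Here $Q(t)=\prod(t-\alpha/q-q/\alpha)$ for $P_1=\prod(1-\alpha z)$.

**(c)** Up to twisting, simple nonclassical modules correspond bijectively to pairs consisting of a vector in $\{\pm1\}^{N-1}$ and a tuple as in (b), for the parameter $-q$, with $\gamma_++\gamma_-\notin\mathbb Z$. For even $N$, tuples differing only by $\gamma\mapsto-\gamma$ are identified.

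**(d)** If $q$ is transcendental, the data in (b) and (c) parametrize the simple $O_N$-modules.

### Method and quoted results

In [IT1], Ito and Terwilliger straighten words in two generators. They deduce that balanced words commute on an extreme weight space, and that $2^d$ words span a module of diameter $d$. We prove a higher-rank version of the first conclusion in §4. We use the second in §5 to control cyclic $Y_2$-modules that need not be simple. Such modules arise when $N$ is odd.

We borrow several other ideas:

* the commuting elements $B_1,B_3,\dots$, and the link between $q$ and $-q$, from finite type [We1, We2];
* the sign automorphism for even $N$ from [M];
* the idempotent form of straightening from [NT];
* the comparison of a universal module with tensor products from [CP2].

We quote four results.

**F1** [IT1, §2]. The algebra on two generators with the cubic $q$-Serre relations is spanned by *unimodal* words. These are the words whose successive exponents satisfy $i_1<\dots<i_t\ge i_{t+1}\ge\dots\ge i_r$.

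**F2** [IK]. Modules over two adjacent generators subject to (1) are semisimple. On a simple module both generators have simple spectrum. Either both spectra are $[\ell],[\ell-1],\dots,[-\ell]$ with $2\ell\in\mathbb Z_{\ge0}$, or each lies in one of $\pm\mathcal N$. Here $\mathcal N$ is the set of numbers $\mathrm i\{x\}/\delta$ with $x\in\frac12+\mathbb Z$.

**F3** [CP1; GM, §3]. In a module over the RTT algebra $U_q(\widehat{\mathfrak{gl}}_n)$, suppose a nonzero vector is killed by $t_{ab}(u),\bar t_{ab}(u)$ for $a<b$, and has diagonal eigenvalues $\nu_a(u),\bar\nu_a(u)$. Then $\nu_a/\nu_{a+1}$ and $\bar\nu_a/\bar\nu_{a+1}$ are the expansions at $\infty$ and $0$ of a single function $\pm\prod_\alpha y(\alpha/u)$.

**F4** [MRS; GM]. Ordered monomials in the generators form a basis of $Y_N$. The coefficients of the Sklyanin determinant, recalled in Lemma 1, are central.

## 2. The algebra

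Let $N\ge2$, and let $V$ have basis $e_i$, $i\in I$. Define $T$ on $V\otimes V$ by
$$T(e_i\otimes e_i)=qe_i\otimes e_i,\qquad T(e_i\otimes e_j)=e_j\otimes e_i+\delta\,1_{i>j}\,e_i\otimes e_j\quad(i\ne j).$$
Put $R(x)=(T-xT^{-1})/(q-xq^{-1})$. A subscript $k$ means action in positions $k,k+1$. These operators satisfy the Yang–Baxter equation and $R(x)R(1/x)=1$.

A $Y_N$-module is a space $M$ with series $s_{ij}(z)=\sum_{r\ge0}s_{ij}^{(r)}z^r$ such that $(s^{(0)}_{ij})$ is lower unitriangular and
$$R_1(w/z)R_2(zw)Z(z,w)=R_3(w/z)R_2(zw)Z(w,z).\tag{3}$$
Here $S(z)m=\sum s_{ij}(z)m\otimes e_i\otimes e_j$ and $Z(z,w)=(S(z)\otimes1\otimes1)S(w)$. This is the reflection equation of [MRS] in components, with $z=u^{-1}$ and $w=v^{-1}$; compare [L, §2.3]. Restricting the indices to a subset of $I$ gives a module over a smaller algebra.

Put $S[z]=S(z)$ and $S[1/z]=\tilde S(z)=R(z^{-2})S(z)$. Both are power series in $z$. Label the two tensor positions of $S[p]$ by $p,1/p$. Since $R(p'/p)$ exchanges adjacent labels $p,p'$, the Yang–Baxter equation turns (3) into
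$$R_1(p'/p)R_2(pp')Z[p,p']=R_3(p'/p)R_2(pp')Z[p',p]\tag{4}$$
for $p=z^{\pm1}$ and $p'=w^{\pm1}$, where $Z[p,p']=(S[p]\otimes1\otimes1)S[p']$.

**Periodic notation.** Put $x_{i+rN,j}=s_{ij}^{(r)}$ and extend by $x_{k+N,l+N}=x_{kl}$, with $x_{kl}=0$ for $k<l$. Give $x_{kl}$ degree $k-l$. Define
$$B_i=\kappa x_{i+1,i}/\delta,\qquad B'=-\kappa s_{12}^{(1)}/\delta.$$

We use three kinds of automorphisms: $z\mapsto-z$, the sign changes $s_{ij}\mapsto\epsilon_i\epsilon_js_{ij}$, and the rotation $x_{kl}\mapsto x_{k+1,l+1}$. For the rotation, let $\Pi(p)$ send $e_i$ to $e_{i+1}$ and the last basis vector to $p$ times the first. Then $R(p'/p)$ intertwines $\Pi(p)\otimes\Pi(p')$ with $\Pi(p')\otimes\Pi(p)$, so $\Pi(z)\otimes\Pi(1/z)$ preserves (3). For $N=2$ the rotation exchanges $B_1$ and $-B'$.

**Tensor products.** The evaluation $R$-matrix $V\otimes V^{\otimes k}\to V^{\otimes k}\otimes V$ is
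$$L(x)=\frac{T_k\cdots T_1-xT_k^{-1}\cdots T_1^{-1}}{1-x}.$$
For $\xi\ne0$, Sklyanin's construction [S, MRS] makes $M\otimes V^{\otimes k}$ a module, with series
$$(L(\xi/z)\otimes1)(1\otimes L(\xi z))(S(z)\otimes1).\tag{5}$$
The formula for $\tilde S$ is the same with $\xi/z$ and $\xi z$ exchanged. The subspace on which all $T_i=-q^{-1}$ is a submodule $M\otimes\Lambda^k(\xi)$. We write $V(\xi)=\Lambda^1(\xi)$.

Let $K_i=q^{E_{ii}-E_{i+1,i+1}}$. For $i,i+1\in I$, expanding (5) shows that $B_i$ acts on $M\otimes V(\xi)$ by
$$B_i\otimes K_i+\kappa\otimes(q^{-1}E_{i+1,i}-E_{i,i+1}).\tag{6}$$
For $N=2$, the element $B'$ acts by
$$B'\otimes K_1^{-1}+\kappa\otimes(\xi^{-1}E_{21}-q^{-1}\xi E_{12}).\tag{7}$$
On $M\otimes V^{\otimes k}$ the action of $B_i$ is the iterate of (6), and it commutes with the operators $T_j$.

Clearing denominators in (3) and setting $z=0$ shows that **$S:M\to M\otimes V\otimes V$ commutes with these $B_i$**. In components, and after rotation, this gives (1) and
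$$\begin{aligned}
\kappa x_{i+1,l}&=qB_ix_{il}-x_{il}B_i&&(l\not\equiv i,i+1),\\
\kappa x_{i+1,l}&=qB_ix_{il}-q^{-1}x_{il}B_i-\kappa q^{-1}x_{i,l+1}&&(l\equiv i),\\
\kappa x_{i+1,l+1}&=\kappa x_{il}+q[B_i,x_{i,l+1}]&&(l\equiv i).
\end{aligned}\tag{8}$$

For generic $q$ the next lemma is essentially in [K, L].

**Lemma 1.**

(a) $Y_N$ is generated by the $B_i$ and central elements $d_1,d_2,\dots$. If the $d_r$ act by scalars, twisting gives them any prescribed values and does not change the $B_i$.

(b) If $N\ge3$ and $q$ is transcendental, then $Y_N=O_N\otimes\mathbb C[d_1,d_2,\dots]$.

(c) Let $N\ge3$, and let $A$ be the local ring of $\mathbb C[t]$ at $t=q^{1/2}$. If matrices over $A$ satisfy (1) with parameter $t^2$, then their values at $t=q^{1/2}$ are the $B_i$ of a $Y_N$-module.

*Proof.* (a) By (8), a generator of degree greater than $1$ and not divisible by $N$ is a polynomial in generators of smaller degree. The $N$ generators of degree $Nr$ agree modulo such polynomials.

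The Sklyanin determinant $1+\sum d_rz^r$ is formed from $S(z_1),\dots,S(z_N)$, where $z_k=q^{2k-2}z$. One moves the row indices to the left using the operators $T-z_kz_lT^{-1}$, $q$-antisymmetrizes them, and takes the column indices in increasing order. In these operators, every term other than the constant term of the flip lowers the total degree of the generators.

Hence, modulo polynomials in generators of smaller degree,
$$d_r\equiv\Big(\sum_{k=0}^{N-1}q^{2rk}\Big)s_{11}^{(r)}.$$
The coefficient is nonzero. Give $B_i$ degree $1$ and $d_r$ degree $Nr$. By induction, a generator of degree $d$ is a polynomial of degree at most $d$ in these elements. Twisting multiplies the determinant by $\prod_k f(z_k)$, which can be any series with constant term $1$.

(b) By specialization at $q=1$, the graded dimensions of $\operatorname{gr}O_N$ are at most those of the positive part of $U(\widehat{\mathfrak{sl}}_N)$. So the Hilbert series of $O_N\otimes\mathbb C[d_r]$ is at most $\prod_{d\ge1}(1-t^d)^{-N}$. By F4 and the proof of (a), the surjection onto $Y_N$ is injective on each filtered piece.

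(c) Apply (b) over $\mathbb C(t)$, with all $d_r=0$. The polynomials in (a) have coefficients in $A$, so the resulting module specializes. ∎

## 3. Weights and paths

**Lemma 2.** Let $N\ge3$. A simple module is either classical, or each $B_i$ has all its eigenvalues in one of $\pm\mathcal N$.

*Proof.* By F2, each $B_i$ is diagonalizable. Its eigenvalues lie in three disjoint sets: the classical values, $\mathcal N$ and $-\mathcal N$. By (6), tensoring with $V$ changes an eigenvalue $(u-u^{-1})/\delta$ only by $u\mapsto q^{\pm1}u$. This preserves each set.

Since $S$ commutes with $B_i$, each set defines a submodule; use rotation for the remaining node. So only one set occurs for each $i$. By F2, adjacent generators are both classical or both nonclassical. ∎

From here until §8, all modules are classical. We say that an eigenvector of $B_i$ with eigenvalue $[x]$ has *weight* $x$. By (6), tensoring it with
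$$v_+(x)=\frac{e_i+\mathrm iq^{-x-1/2}e_{i+1}}{\{x\}}\qquad\text{or}\qquad v_-(x)=e_i-\mathrm iq^{x-1/2}e_{i+1}\tag{9}$$
gives weight $x+1$ or $x-1$, respectively. Tensoring with any other $e_k$ preserves the weight. The tensor products (5) are therefore classical, using F2 or (7) for the remaining node.

Choose $g:\frac12\mathbb Z\to\mathbb C^\times$ with $g(x+1)/g(x)=\mathrm iq^{-x-1/2}$. Let $G_i$ act by $g(x)$ on vectors of $B_i$-weight $x$.

**Lemma 3.**

(a) For $k,l\not\equiv i+1$ we have $G_i^{-1}x_{kl}G_i=x_{k'l'}$, where the prime adds $1$ to an index congruent to $i$ and fixes the others.

(b) Changing the two signs $\epsilon_i,\epsilon_{i+1}$ gives an isomorphic module.

(c) If $N\ge3$, all the operators $\pm\kappa x_{kl}/\delta$ with $0<k-l<N$ are conjugate. In particular, restrictions to subsets of $I$ are classical.

*Proof.* In $v_\pm(x)$ the second coordinate is $g(x\pm1)/g(x)$ times the first. Expand $S(z)m$ in the vectors (9). These ratios telescope, which gives (a). Conjugation by $e^{\pi\mathrm ix}$ gives (b). Part (c) follows from (a) and (b). ∎

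For $\nu\in(\frac12\mathbb Z)^n$, let $M_\nu$ be the space on which $B_{2j-1}=[\nu_j]$ for all $j$. We use *path indices* $\pm1,\dots,\pm n$, and also $0$ if $N$ is odd. Let $\varepsilon_j$ be the standard basis, with $\varepsilon_{-j}=-\varepsilon_j$ and $\varepsilon_0=0$.

Let $v_{\pm j}(\nu)$ be the vectors (9) for $i=2j-1$ and $x=\nu_j$, and let $v_0=e_0$. To the right of a vector of weight $\nu$ we use the basis
$$|a_1a_2\cdots\rangle=v_{a_1}(\nu)\otimes v_{a_2}(\nu+\varepsilon_{a_1})\otimes\cdots.$$
A direct calculation, with $x=\nu_j$, gives
$$\begin{aligned}
T|aa\rangle&=q|aa\rangle,\\
T|ab\rangle&=|ba\rangle+\delta\,1_{|a|>|b|}\,|ab\rangle\qquad(|a|\ne|b|),\\
T|{-j},j\rangle&=|j,-j\rangle+\Big(q-\tfrac{\{x-1\}}{\{x\}}\Big)|{-j},j\rangle,\\
T|j,-j\rangle&=\tfrac{\{x+1\}\{x-1\}}{\{x\}^2}|{-j},j\rangle+\Big(q-\tfrac{\{x+1\}}{\{x\}}\Big)|j,-j\rangle.
\end{aligned}\tag{10}$$
Thus each term of $T$ or $R$ either keeps two indices in place or swaps them, and **every swap coefficient is nonzero**.

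Write $S(z)m=\sum\sigma_{ab}(z)m\otimes|ab\rangle$, and define $\tilde\sigma_{ab}$ from $\tilde S$ in the same way. The coefficients of $\sigma_{ab}$ are called *letters*. They have weight $-\varepsilon_a-\varepsilon_b$. Together with the weight projections they generate the image of $Y_N$.

The matrices $S(0)$ and $\tilde S(0)=qT^{-1}S(0)$ are lower and upper unitriangular, respectively. Expanding their diagonal blocks in the basis (9) gives
$$\sigma_{j,-j}(0)=q^{-\nu_j},\qquad\tilde\sigma_{j,-j}(0)=q^{\nu_j}\qquad\text{on }M_\nu.\tag{11}$$

## 4. Straightening and highest weights

Order weights lexicographically by $(\nu_n,\dots,\nu_1)$. The *top weight* of a module is its largest weight. In the next lemma, the *height* $h(\nu)$ is either this tuple or $(\nu_n,\dots,\nu_2)$. A word in the letters is *ordered* if their heights weakly increase from left to right.

**Lemma 4.** On each weight space, every word is a linear combination of ordered words of the same length and weight.

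*Proof.* It suffices to treat two letters. Replacing an unordered pair by ordered pairs increases the sum of the heights of all suffixes, and this sum takes finitely many values.

Fix the source weight and a multiset of four path indices, with heights $h_1\le\dots\le h_4$. The component $\sigma_{ab}\sigma_{cd}$ of $Z$ is unordered exactly when $h(\varepsilon_c+\varepsilon_d)>h(\varepsilon_a+\varepsilon_b)$.

Let $v,v'$ be $Z(z,w),Z(w,z)$ modulo the span of all ordered products. Both are supported on unordered components. We work over the fraction field of $\mathbb C[[z,w]]$. By (3), $R_1R_2v=R_3R_2v'$. We show $v=0$ in three cases, which cover all possibilities.

*Case 1: $h_3<h_4$ and $h_1+h_4\ge h_2+h_3$.* In $v$ and $v'$ the highest index occupies position 3 or 4. So it never occupies position 1 in $R_3R_2v'$. In $R_1R_2v$ it reaches position 1 exactly by two swaps from position 3. Hence it occupies only position 4 in $v$. Exchanging $z$ and $w$ gives the same for $v'$.

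Now it occupies only position 4 in $R_1R_2v$. Comparing the components in which it occupies position 3 gives $R_2v'=0$. So $v'=v=0$.

*Case 2: $h_1<h_2$ and $h_1+h_4\le h_2+h_3$.* The lowest index occupies position 1 or 2. Apply the mirror image of Case 1.

*Case 3: $h_1=h_2$ and $h_3=h_4$.* Unordered components exist only if $h_2<h_3$, and they have the pattern (low, low, high, high). The first index in $R_3R_2v'$ is low. The part of $R_1R_2v$ with high first index is obtained from $v$ by two swaps. So $v=0$. ∎

We need two more consequences of (4).

First, suppose a vector is killed by all $\sigma_{-b,-d}$ with $b,d>0$. Put $t_{ab}[z]=\sigma_{a,-b}(z)$ and $t_{ab}[1/z]=\tilde\sigma_{a,-b}(z)$ for $a,b>0$. In the component $(a,c,-b,-d)$ of (4), only the swap term of $R_2$ survives. Its coefficient is $1/y(pp')$. So on this vector
$$R(p'/p)\,t_1[p]\,t_2[p']=t_1[p']\,t_2[p]\,R(p'/p),\tag{12}$$
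where $R$ is now the $R$-matrix of $\mathfrak{gl}_n$.

Second, suppose a vector is killed by $\sigma_{-j,c}$ and $\sigma_{c,-j}$ for all $|c|<j$. Take the component $(j,a,b,-j)$ of (4), with $p=z$ and $|a|,|b|<j$. Each side has one surviving term, obtained by two swaps, and the coefficients agree. So on this vector
$$\sigma_{ab}(z)\ \text{ commutes with }\ \sigma_{j,-j}(w)\ \text{ and }\ \tilde\sigma_{j,-j}(w).\tag{13}$$

By (10), on each weight space $\sigma_{-j,j}$ is a combination of $\sigma_{j,-j}$ and $\tilde\sigma_{j,-j}$. The coefficients are power series depending only on $\nu_j$.

If the top weight space is a line, the eigenvalues $\mu_j,\tilde\mu_j,\mu_0$ of $\sigma_{j,-j},\tilde\sigma_{j,-j},\sigma_{00}$ on it form the *highest weight*. From now on, $Y_2$ acts through the indices $1,2\in I$.

**Proposition 5.** Let $M$ be simple, with top weight $\lambda$.

(a) $M_\lambda$ is a line, and the highest weight determines $M$.

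(b) For $j\ge2$ there is a product $h_j=\prod y(\alpha z)$ with $\mu_{j-1}/\mu_j=h_j(z)$ and $\tilde\mu_{j-1}/\tilde\mu_j=h_j(1/z)$.

(c) Let $N$ be even, and let $F$ be the sum of the $M_\nu$ with $\nu_j=\lambda_j$ for all $j\ge2$. Then $F$ is a simple $Y_2$-module, and $\sigma_{j,-j}$ acts on it by $\mu_j$ for $j\ge2$.

*Proof.* (a) An ordered word of height zero either consists of letters of height zero or ends in a letter of positive height. In the second case it kills $M_\lambda$. By Lemma 4, the letters of weight zero therefore act irreducibly on $M_\lambda$. They commute there by (13) and by (12) with all indices equal. So $M_\lambda$ is a line.

Suppose $M'$ has the same highest weight, and let $m,m'$ be top vectors. By (11) they have the same weight. By Lemma 4, the submodule of $M\oplus M'$ generated by $(m,m')$ has top weight space $\mathbb C(m,m')$. It is therefore the graph of an isomorphism.

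(b) By Lemma 4, $M$ is obtained from $M_\lambda$ by applying letters of nonpositive weight. So $\sum\nu_j\le\sum\lambda_j$ for every weight $\nu$. The sum of the weight spaces where equality holds is killed by all $\sigma_{-b,-d}$ with $b,d>0$.

By (11) and (12), this sum is a $U_q(\widehat{\mathfrak{gl}}_n)$-module, with $t_{ab}(u)=\sigma_{a,-b}(1/u)$ and $\bar t_{ab}(u)=\tilde\sigma_{a,-b}(u)$. Apply F3. The sign is $+$ by (11).

(c) Use Lemma 4 with the second height. It shows that $Y_2$, together with $\sigma_{j,-j}$ and $\tilde\sigma_{j,-j}$ for $j\ge2$, acts irreducibly on $F$. The latter operators are central on $F$ by (12) and (13), so they are scalars. ∎

**Lemma 6.** Suppose the top weight space of $M$ is a line, and let $k\le n$. Then the same holds for $M\otimes\Lambda^k(\xi)$. Its highest weight is obtained by multiplying $\mu_j$ by $y(\xi/z)$ and $\tilde\mu_j$ by $y(\xi z)$ for $j>n-k$. The other series are unchanged.

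*Proof.* By (10), paths occurring in $\Lambda^k$ have distinct indices. So the top weight space is spanned by $m\otimes\omega$, where $\omega$ is the $q$-antisymmetrized path on $n-k+1,\dots,n$.

Compute the coefficient of $m\otimes\omega\otimes|j,-j\rangle$ in (5), for $j\ge0$. The index $-j$ does not occur in $\omega$. It must pass through $\omega$ by swaps, with total coefficient $1$.

The passage of $j$ involves only nonnegative indices. On these, $T$ can only decrease the moving index and $T^{-1}$ can only increase it. The coefficient is therefore $y(\xi/z)$ if $j$ occurs in $\omega$, and $1$ otherwise. The calculation for $\tilde S$ is the same. ∎

The functions $y(\alpha z)$, $\alpha\ne0$, are multiplicatively independent because $q$ is not a root of unity. We will also use
$$y(x)y(q^2/x)=1,\qquad\varphi_{c+1}(z)=\varphi_c(z)/y(q^{2c+1}z).\tag{14}$$

## 5. Cyclic modules in rank one

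In this section $N=2$ and $B=B_1$. Put $b=[\gamma_++\gamma_-]$ and $b'=[\gamma_+-\gamma_-]$. Substitution in (3) shows that
$$s_{11}=s_{22}=1,\qquad s_{21}=\frac\delta\kappa\,\frac{b+q^{-1}b'z}{1-q^{-2}z^2},\qquad s_{12}=-\frac\delta\kappa\,\frac{z(b'+q^{-1}bz)}{1-q^{-2}z^2}$$
defines a one-dimensional module $\mathbb C_\gamma$. This is the six-vertex $K$-matrix of [VG]. It has $B=b$ and $B'=b'$. By (9) and (10), $\mu_1=\Phi_\gamma(z)$ and $\tilde\mu_1=\Phi_\gamma(1/z)$.

Let $U_\gamma(\xi)=\mathbb C_\gamma\otimes V(\xi_1)\otimes\dots\otimes V(\xi_D)$. By Lemma 6 its highest weight is
$$\mu_1=\Phi_\gamma(z)\prod_ky(\xi_k/z),\qquad\tilde\mu_1=\Phi_\gamma(1/z)\prod_ky(\xi_kz).\tag{15}$$
By (5), $s_{11}(z)$ is triangular in the tensor basis, with eigenvalues
$$\prod_{k\in J}y(\xi_k/z)\,y(\xi_kz),\qquad J\subseteq\{1,\dots,D\}.\tag{16}$$

Now let $F$ be a module generated by a vector that spans its top weight space $F_\lambda$. Then $F$ is indecomposable. The generators change $B'$-weights by even integers, by rotation. So we may write the largest and smallest $B'$-weights as $\lambda'$ and $\lambda'-2D$, with $D\in\mathbb Z_{\ge0}$.

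**Proposition 7.** Suppose $\lambda-\lambda'\in\mathbb Z$, and define
$$2\gamma_+=\lambda+\lambda'-2D,\qquad2\gamma_-=\lambda-\lambda'.\tag{17}$$
Then there are $\xi\in(\mathbb C^\times)^D$ and $f$ such that every composition factor of $F$ occurs in the twist of $U_\gamma(\xi)$ by $f$.

*Proof.* **Step 1: $U_\gamma(\xi)$ is simple for generic $\xi$.** Suppose $B,B'$ act irreducibly on $X$. Put $\xi=t^2$ and rescale the basis of $V$. By (6) and (7), as $t\to\infty$ the operators $B/t$, $B'/t$, $B^2/t$, $B'^2/t$ on $X\otimes V(\xi)$ tend to nonzero multiples of
$$1\otimes E_{21},\qquad1\otimes E_{12},\qquad B\otimes E_{21},\qquad B'\otimes E_{12}.$$
These generate $\operatorname{End}(X\otimes V)$. Irreducibility is a Zariski-open condition, so Step 1 follows by induction on $D$. By continuity, the centre acts by scalars on every $U_\gamma(\xi)$.

**Step 2: a universal module with $2^D$ generators.** Put $\theta_k=[\lambda-2k]$ and fix a large integer $d$. Let $\mathcal A$ be the algebra generated by $B,B'$ with relations
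$$\prod_{k=0}^d(B-\theta_k)=0,\qquad\prod_{k=0}^D(B'-[\lambda'-2k])=0,$$
together with the relations saying that each generator is block tridiagonal for the spectral idempotents of the other. Both $F$ and $U_\gamma(\xi)$ are $\mathcal A$-modules.

Tridiagonality implies
$$[B,\;B^2B'-\{2\}BB'B+B'B^2-[2]^2B']=0,$$
and the same with $B,B'$ exchanged. The leading terms are the $q$-Serre relations. By F1, every word is a combination of unimodal words of the same length and of shorter words.

Let $e$ be the idempotent for $B=\theta_0$. Let $\mathcal C$ be the algebra with unit $e$ generated by $p_l=eB'^le$ for $1\le l\le D$. It contains $eB'^le$ for every $l$.

Let $\Omega$ consist of the empty word and all words that end in $B'$ and have strictly increasing exponents at most $D$. Then $|\Omega|=2^D$. We claim that for every word $u$,
$$ue\in\sum_{\omega\in\Omega}\omega\,\mathcal C\qquad\text{and}\qquad eue\in\mathcal C.$$

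Use induction on length, and assume that $u$ is unimodal. For $\pi_l=\prod_{k=1}^l(B-\theta_k)$, tridiagonality shows that $\pi_lB'^le$ and $eB'^l\pi_l$ are multiples of $eB'^le$.

* If $u$ ends in $B$, or in $B'^l$ with $l>D$, it can be shortened.
* If $u$ ends in $B^kB'^l$ with $k\ge l$, replace $B^l$ by $\pi_l$ modulo shorter words. Both claims follow by induction.
* Otherwise $u\in\Omega$, and the first claim is immediate. Such a word is a power of $B'$, or begins with $B$, or begins with $B'^lB^k$ where $l<k$. The same reductions on the left give the second claim.

Hence $e\mathcal Ae=\mathcal C$. Let $\bar{\mathcal C}$ be its largest commutative quotient. The module $W=\mathcal Ae\otimes_{\mathcal C}\bar{\mathcal C}$ has $2^D$ generators over $\bar{\mathcal C}$.

Each fibre $W_\chi$ is generated by the line $eW_\chi$, so it has a unique simple quotient. The module $F$ is a quotient of some fibre.

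**Step 3: tensor products realize every character.** Let $p(\xi)\in\mathbb C^D$ list the eigenvalues of the $p_l$ on the top line of $U_\gamma(\xi)$. By (7), $B'$ depends on $\xi$ only through conjugation by $\bigotimes_k\operatorname{diag}(\xi_k,1)$, while $B$ does not depend on $\xi$. So each $\xi_k$ occurs in $p(\xi)$ only with exponents $-1,0,1$.

Permuting the $\xi_k$, or replacing one by $q^2/\xi_k$, changes (15) only by a twist. By Step 1 and Proposition 5(a), $p(\xi)$ is invariant under these operations. It is therefore an affine-linear function of the elementary symmetric functions of $t_k=\xi_k/q+q/\xi_k$.

Suppose two simple modules $U_\gamma(\xi)$ have the same $p$. They are isomorphic over $\mathcal A$, so by Lemma 1(a) they differ by a twist. They therefore have the same ratio $\tilde\mu_1/\mu_1$. This ratio determines $\prod_k y(\xi_kz)y(q^2z/\xi_k)$, and hence the multiset of the $t_k$.

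So the affine-linear map $\mathbb C^D\to\mathbb C^D$ is injective on a nonempty open set, and thus bijective. It follows that $p$ is surjective and that $\bar{\mathcal C}$ is the polynomial ring on $p_1,\dots,p_D$.

**Step 4: comparison of traces.** For generic $\xi$, the fibre $W_{p(\xi)}$ surjects onto $U_\gamma(\xi)$, which has dimension $2^D$. So the two are isomorphic. Any relation among the $2^D$ generators of $W$ then vanishes on a dense set, and $W$ is free.

The traces of any element of $\mathcal A$ on $W_{p(\xi)}$ and on $U_\gamma(\xi)$ are thus Laurent polynomials in $\xi$. They agree generically, hence always. So the two modules have the same composition factors.

Choose $\xi$ so that $F$ is a quotient of $W_{p(\xi)}$, and choose $f$ to match the values of the $d_r$. Lemma 1(a) finishes the proof. ∎

## 6. Every highest weight has the form (2)

Let $N\ge3$, and let $M$ be simple with top vector $m$ of weight $\lambda$. All $B_1$-weights lie in $\lambda_1+\mathbb Z$. By Lemma 3(c), so do all $B'$-weights.

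Apply Proposition 7 to $F=Y_2m$. The simple quotient of $F$ contains the top weight. So $\mu_1$ and $\tilde\mu_1$ are $f$ times the series (15).

### Odd $N$

Let $M'$ be the sum of the $M_\nu$ with $\nu_j=\lambda_j$ for $j\ge2$. It is a module over the algebra $Y_3$ on the indices $0,1,2$. By Lemma 3(c), its $B'$-weights lie between $-\lambda_1$ and $\lambda_1$. So (17) gives $\gamma_\pm\ge0$.

We show that $\mu_0(z)$ is an eigenvalue of $s_{11}(z)$ on $F$. Let $m^*$ be the functional with $m^*(m)=1$ that vanishes on the other weight spaces. Then $m^*s_{00}=\mu_0m^*$. By Lemma 3(a),
$$s_{11}=G_0^{-1}s_{00}G_0,\qquad x_{21}=G_0^{-1}x_{20}G_0,\qquad x_{20}=G_1^{-1}x_{10}G_1.$$
So $m^*G_0$ is a left eigenvector of $s_{11}$ with eigenvalue $\mu_0$. It suffices to show that $m^*(G_0m)\ne0$.

By F2, $m$ lies in a simple $\langle B_0,B_1\rangle$-submodule of $M'$. In its $B_1$-eigenbasis, $x_{10}$ is tridiagonal, and by simplicity all entries next to the diagonal are nonzero. The same holds for $x_{20}$. The vector $G_0m$ is an eigenvector of $x_{20}$. An eigenvector of such a matrix has nonzero first coordinate, as required.

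Proposition 7 and (16) now give $\mu_0=f\prod_{k\in J}y(\xi_k/z)y(\xi_kz)$ for some $J$. Put
$$H_1=\prod_{k\in J}y(\xi_kz)\prod_{k\notin J}y(q^2z/\xi_k).$$
Then $\mu_1/\mu_0=(\Phi_\gamma/H_1)(z)$ and $\tilde\mu_1/\mu_0=(\Phi_\gamma/H_1)(1/z)$. By (14), we may absorb the integer parts of $\gamma_\pm$ into $H_1$. Proposition 5(b) then gives (2).

### Even $N$

Here $F$ is the simple module of Proposition 5(c). Put $H_1=\prod_k y(q^2z/\xi_k)$, so that $\mu_1=f\Phi_\gamma/H_1$.

Let $\lambda_1-2d$ be the smallest $B_1$-weight of $F$. Proposition 7 gives $d\le D$. Applied to the rotation of $F$, it gives $D\le d$. So $F$ contains both extreme weights of $U_\gamma(\xi)$.

Let $\vartheta$ be the automorphism that changes only the sign $\epsilon_1$. It takes $U_\gamma(\xi)$ to $U_{-\gamma}(\xi)$. Hence $M^\vartheta$ has $\mu_1=f\Phi_{-\gamma}/H_1$. By Proposition 5(c), it has the same $\mu_j$ as $M$ for $j\ge2$.

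Proposition 5(b), applied to both modules, shows that $h_2$ and $h_2\Phi_{-\gamma}/\Phi_\gamma$ are products of functions $y(\alpha z)$. By (14), $\Phi_{-\gamma}/\Phi_\gamma=A_+A_-$, where $A_\pm$ is the contribution of $\gamma_\pm$. It is a Laurent monomial in the $y(\alpha z)$ with $\alpha\in\pm q^{\mathbb Z}$. These two sets of $\alpha$ are disjoint.

Put
$$H_2=h_2\,\Phi_{|\gamma|}/\Phi_\gamma=h_2\prod_{\gamma_\pm<0}A_\pm.$$
The exponent of each $y(\alpha z)$ in $H_2$ equals its exponent in $h_2$ or in $h_2A_+A_-$. So it is nonnegative. Taking $H_j=h_j$ for $j\ge3$ gives (2).

This argument has two further consequences for the data just constructed.

* The automorphism $\vartheta$ replaces $\gamma$ by $-\gamma$ and fixes the other data.
* The condition on $Q$ in (b) holds. Otherwise, by (14), we could absorb a factor of $H_1$ into $\Phi_\gamma$, up to a twist. Then $F$ would occur in a tensor product with $D-1$ factors. But its extreme $B'$-weights differ by $2D$.

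For either parity of $N$, (2) and (11) give
$$\lambda_n=|\gamma_+|+|\gamma_-|+\sum_j\deg P_j.\tag{18}$$

## 7. Existence and uniqueness of the parameters

**Existence.** By Lemma 6, tensoring with $\Lambda^{n-j+1}(q^2/\alpha)$ and taking the top composition factor multiplies $P_j$ by $1-\alpha z$. So it suffices to realize each $\gamma$ with all $P_j=1$.

By (14), the same operation raises a nonnegative $\gamma_\pm$ by $1$. The automorphism $z\mapsto-z$ exchanges $\gamma_+$ and $\gamma_-$. For even $N$, $\vartheta$ negates $\gamma$. It remains to realize $(0,0)$, $(\frac12,0)$, $(\frac12,\frac12)$ and, for even $N$, $(\frac12,-\frac12)$, up to these symmetries. We use Lemma 1(c).

The solution $B_i=0$ gives $\gamma=(0,0)$ by (18).

Next, let $\psi_i$, $i\in\mathbb Z/N$, be anticommuting involutions. The operators $B_i=\mathrm i[\frac12]\psi_i\psi_{i+1}$ satisfy (1) and have weights $\pm\frac12$. By (18), any composition factor has $|\gamma_+|+|\gamma_-|=\frac12$ and all $P_j=1$.

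Finally, let $\tau_k^\pm$ be the raising and lowering matrices at site $k$ of $(\mathbb C^2)^{\otimes I}$. Extend the notation by $\tau^\pm_{k+N}=\tau^\mp_k$, and put
$$B_i=\tau_i^+\tau_{i+1}^-+\tau_i^-\tau_{i+1}^+.$$
For adjacent $i,j$ we have $B_iB_jB_i=0$ and $B_i^2B_j+B_jB_i^2=B_j$. So (1) holds. The weights of each $B_i$ are $0,\pm1$.

The first line of (8) gives, by induction,
$$x_{k2}=\tau_2^+\tau_k^-\Delta_k+\tau_2^-\tau_k^+\Delta'_k\qquad(3\le k\le N+1),$$
where $\Delta_k,\Delta_k'$ are invertible diagonal operators on the sites $3,\dots,k-1$. Take $k=N+1$. We find that $B'$ vanishes on the image of $B_1$ and acts invertibly on its kernel.

In a composition factor containing the weight $(1,\dots,1)$, we therefore have $B'm=0$. So $F$ is a line, by Lemma 1(a). By (17) and (18), $\gamma=(\frac12,\frac12)$ and all $P_j=1$.

For even $N$, take a composition factor containing the weight $(0,1,\dots,1)$. The operators $B_1,B'$ commute on its simple $Y_2$-module $F$, so $F$ is a line. Thus $\lambda_1=0$, $D=0$, and $\lambda'$ is a nonzero integer. By (17) and (18), $\gamma=\pm(\frac12,-\frac12)$ and all $P_j=1$. This proves (a).

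**Uniqueness for odd $N$.** Count the zeros minus the poles of $\mu_1/\mu_0$ on $\pm q^{2\mathbb Z}$. The result is $2\gamma_\pm$. The $P_j$ are then determined by the independence of the $y(\alpha z)$.

**Uniqueness for even $N$.** Replacing $\alpha$ by $q^2/\alpha$ in $P_1$ changes (2) only by a twist. So the tuples in (b) define twist classes, and by §6 every class arises.

For $t=\alpha/q+q/\alpha$, put $\eta_t=y(\alpha z)y(q^2z/\alpha)$. These functions are multiplicatively independent. The twist class determines
$$\frac{\tilde\mu_1}{\mu_1}=\frac{\Phi_\gamma(1/z)}{\Phi_\gamma(z)}\prod_{Q(t)=0}\eta_t,$$
with roots counted with multiplicity.

Raising $\gamma_\pm$ by $1$ multiplies the first factor by $\eta_{\pm\{2\gamma_\pm\}}$. Also $\varphi_{1/2}(1/z)/\varphi_{1/2}(z)=y(qz)$ and $\eta_{\pm2}=y(\pm qz)^2$. So the parity of the exponent of $y(\pm qz)$ determines $\gamma_\pm$ modulo $\mathbb Z$.

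Suppose a second tuple gives the same class and has $\gamma'_\pm>\gamma_\pm$ for one choice of sign. Comparing exponents gives $Q(\pm\{2\gamma_\pm\})=0$, which is excluded. By symmetry $\gamma=\gamma'$. Then $Q$ is determined, and the ratios $\mu_{j-1}/\mu_j$ determine $P_2,\dots,P_n$. This proves (b).

## 8. Nonclassical modules

Let $\Sigma$ be the group of sign changes, of order $2^{N-1}$. Its action grades $Y_N$ by the group of even subsets of $I$. Graded modules are modules over $Y_N\rtimes\Sigma$. By Clifford theory for a finite abelian group, simple graded modules up to shift correspond bijectively to $\Sigma$-orbits of simple modules.

Consider the Clifford algebra on the $\psi_i$, with monomial basis $\psi_J$. Given a graded module $M=\bigoplus M^J$, let $s_{ij}(z)\otimes\psi_i\psi_j$ act on $\bigoplus M^J\otimes\psi_J$.

Swapping two distinct adjacent indices changes the sign of a Clifford monomial. So these operators satisfy (3) with the swap entries of $T$ negated. The resulting operator is minus the operator $T$ for the parameter $-q$, and it gives the $R$-matrix for $-q$. We have thus built a graded module for $-q$.

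This construction is its own inverse. It commutes with twisting, and with shifts up to isomorphism. Hence it gives a bijection between $\Sigma$-orbits of simple modules for $q$ and for $-q$.

The eigenvalues of $x_{21}^2$ have the form $q^{-1}(2-v-v^{-1})$, where

* $v\in q^{2\mathbb Z}$ for integer weights;
* $v\in q^{2\mathbb Z+1}$ for weights in $\frac12+\mathbb Z$;
* $v\in-q^{2\mathbb Z+1}$ for nonclassical modules.

The construction negates both $q$ and $x_{21}^2$, so it preserves $v+v^{-1}$. It therefore matches nonclassical orbits for $q$ with classical orbits for $-q$ whose weights lie in $\frac12+\mathbb Z$. By (18), these are the orbits with $\gamma_++\gamma_-\notin\mathbb Z$.

By Lemma 2, a simple nonclassical module has a sign attached to each of the $N-1$ generators $B_i$ with $i,i+1\in I$. The group $\Sigma$ permutes these sign vectors simply transitively. So each nonclassical orbit contains exactly one module for each sign vector.

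By Lemma 3(b), an even number of sign changes fixes the class of a classical module. So $\Sigma$ acts trivially on classical classes when $N$ is odd. When $N$ is even it acts through $\vartheta$, that is, by $\gamma\mapsto-\gamma$. This proves (c).

Part (d) follows from Lemma 1(a) and (b). ∎

## References

[CP1] V. Chari, A. Pressley, *Quantum affine algebras*, Comm. Math. Phys. 142 (1991).

[CP2] V. Chari, A. Pressley, *Weyl modules for classical and quantum affine algebras*, Represent. Theory 5 (2001).

[GM] L. Gow, A. Molev, *Representations of twisted q-Yangians*, arXiv:0909.4905.

[IK] N. Iorgov, A. Klimyk, *Classification theorem on irreducible representations of the q-deformed algebra $U'_q(\mathfrak{so}_n)$*, arXiv:math/0702482.

[IT1] T. Ito, P. Terwilliger, *The shape of a tridiagonal pair*, arXiv:math/0304244.

[IT2] T. Ito, P. Terwilliger, *The augmented tridiagonal algebra*, arXiv:0904.2889.

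[K] S. Kolb, *Quantum symmetric Kac–Moody pairs*, Adv. Math. 267 (2014).

[L] K. Lu, *Isomorphism between twisted q-Yangians and affine ıquantum groups: type AI*, arXiv:2308.12484.

[M] A. Molev, *Finite-dimensional irreducible representations of twisted Yangians*, J. Math. Phys. 39 (1998).

[MRS] A. Molev, E. Ragoucy, P. Sorba, *Coideal subalgebras in quantum affine algebras*, Rev. Math. Phys. 15 (2003).

[NSS] E. Neher, A. Savage, P. Senesi, *Irreducible finite-dimensional representations of equivariant map algebras*, Trans. Amer. Math. Soc. 364 (2012).

[NT] K. Nomura, P. Terwilliger, *On the shape of a tridiagonal pair*, arXiv:0906.3838.

[P] T. Przeździecki, *Drinfeld rational fractions for affine Kac–Moody quantum symmetric pairs*, arXiv:2311.13705.

[S] E. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988).

[VG] H. de Vega, A. González-Ruiz, *Boundary K-matrices for the six vertex and the $n(2n-1)$ $A_{n-1}$ vertex models*, J. Phys. A 26 (1993).

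[Wa] H. Watanabe, *Finite-dimensional irreducible representations of twisted loop algebras of the second kind*, arXiv:2506.02379.

[We1] H. Wenzl, *On representations of $U'_q\mathfrak{so}_n$*, Trans. Amer. Math. Soc. 373 (2020).

[We2] H. Wenzl, *Dualities for spin representations*, arXiv:2005.11299.
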